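\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\rest}{rest}

\title{Particle motion for partitions with difference $d$ at distance $r-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse, Jouhet and Konan, building on work of Warnaar, gave a particle motion bijection for the partitions satisfying $\lambda_j-\lambda_{j+r-1}\geq2$. We extend it to the condition $\lambda_j-\lambda_{j+r-1}\geq d$ for all $d,r\geq 2$, with arbitrary Gordon type conditions on both the smallest and the largest parts. The bijection preserves the weight, the length and the residues of the parts modulo $d-1$, and it yields positive formulas for the bounded and unbounded generating functions. It also applies when the parts in some residue classes are required to be distinct. In this form it covers the partitions in Bressoud's 1980 conjecture, together with their parity condition and the opposite one.
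\end{abstract}

\maketitle

\section{Introduction}

In this paper a partition is a finite non-increasing sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ of non-negative integers. Parts equal to $0$ are allowed, and count towards the length. We identify a partition with its frequency sequence $f=(f_u)_{u\geq 0}$, and write $|f|=\sum uf_u$ for its weight and $\#f=\sum f_u$ for its length. For integers $r,d\geq2$, let
\[
\mathcal A_{r,d}:=\{(f_u)_{u\geq0} : f_u+f_{u+1}+\dots+f_{u+d-1}\leq r-1\text{ for all }u\}.
\]
These are the partitions with $\lambda_j-\lambda_{j+r-1}\geq d$ for all $j$.

For $d=2$ they appear in Gordon's extension \cite{Go} of the Rogers--Ramanujan identities, and Andrews \cite{A74} found their generating function. We write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, and always put $s_r=0$.

\begin{Theorem}[Andrews]\label{th:A}
For $r\geq 2$ and $0\leq i\leq r-1$,
\[
\sum_{f\in\mathcal A_{r,2},\ f_0\leq i}z^{\#f}q^{|f|}=\sum_{s_1\geq\dots\geq s_{r-1}\geq0}q^{s_{i+1}+\dots+s_{r-1}}\prod_{j=1}^{r-1}\frac{z^{s_j}q^{s_j^2-s_j}}{(q;q)_{s_j-s_{j+1}}}.
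\]
\end{Theorem}

At $z=q$ this is the sum side of the Andrews--Gordon identities. Warnaar \cite{W} explained it bijectively by a motion of particles, and Dousse, Jouhet and Konan \cite{DJK} developed his idea as follows. Let $\mu(s_1,\dots,s_{r-1})$ be the union of the staircases $(2s_j-2,\dots,2,0)$. An element of $\mathcal P_r$ consists of some $\mu(s_1,\dots,s_{r-1})$ together with $r-1$ partitions, of lengths $s_j-s_{j+1}$. Its weight is the total weight, and its length is $s_1+\dots+s_{r-1}$.

\begin{Theorem}[Dousse--Jouhet--Konan]\label{th:DJK}
Particle motion gives a bijection $\mathcal P_r\to\mathcal A_{r,2}$ that preserves weight and length.
\end{Theorem}

This bijection has since been applied to identities of Stanton \cite{DJJ} and to partitions with parity restrictions \cite{DJ}, again with $d=2$. For general $d$, the sets $\mathcal A_{r,d}$ index monomial bases in the representation theory of $\widehat{\mathfrak{sl}}_d$ \cite{Pr} and bases of ideals spanned by Jack polynomials \cite{FJMM}. An alternating formula for their generating function is given in \cite{FJLMM}. For $d=3$, Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT} constructed a particle bijection, different from the one below, and described its behaviour under boundary conditions.

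Our aim is to extend Theorem~\ref{th:DJK} to every $d$ and to all boundary conditions of Gordon type. Throughout, we put
\[
\ell:=d-1,\qquad t:=q^{\ell}.
\]
A particle will advance by increasing one of its parts by $\ell$. It therefore carries a multiset of residues modulo $\ell$, a datum that is invisible when $d=2$. The main difficulty is that particles exchange residues when they pass each other.

An \emph{initial condition} is a sequence of integers $\alpha_1\leq\dots\leq\alpha_{r-1}\leq\alpha_1+\ell$. A partition satisfies it if, for each $j\leq r-1$, its $j$th smallest part (when it exists) is at least $\alpha_j$. For $\alpha_1\geq0$, let $\mathcal A_{r,d}(\alpha)$ be the set of elements of $\mathcal A_{r,d}$ satisfying $\alpha$. The choice $\alpha=0$ gives all of $\mathcal A_{r,d}$, and any system of bounds $f_0+\dots+f_u\leq b_u$ ($0\leq u\leq d-2$, $b_u\geq0$) defines a set of this form. Symmetrically, a \emph{final condition} $\omega_1\geq\dots\geq\omega_{r-1}\geq\omega_1-\ell$ requires the $j$th largest part to be at most $\omega_j$.

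\begin{Definition}\label{def:type}
A \emph{type} is a sequence $T=(T_1,\dots,T_n)$, $n\geq0$, of non-empty multisets of residues modulo $\ell$ with $r-1\geq\#T_1\geq\dots\geq\#T_n$. We put $s_j=\#\{i:\#T_i\geq j\}$. A \emph{rigging} of $T$ is a sequence $\rho=(\rho_1,\dots,\rho_n)$ of non-negative integers such that $\rho_i\leq\rho_{i+1}$ whenever $\#T_i=\#T_{i+1}$.
\end{Definition}

As in $\mathcal P_r$, a rigging amounts to $r-1$ partitions of lengths $s_j-s_{j+1}$.

\begin{Definition}\label{def:frame}
Put $\mu_{0,j}=\alpha_j-d$. For $i=1,\dots,n$ and $j=1,\dots,\#T_i$ in turn, let $\mu_{i,j}$ be the least integer $\geq\mu_{i-1,j}+d$ whose residue remains in $T_i$ after those of $\mu_{i,1},\dots,\mu_{i,j-1}$ have been removed. The \emph{frame} $\mu_\alpha(T)$ is the partition with parts $\mu_{i,j}$, $i\geq1$.
\end{Definition}

Let $\mathcal P_{r,d}(\alpha)$ be the set of pairs $(T,\rho)$ formed by a type and a rigging. Such a pair has weight $|\mu_\alpha(T)|+\ell(\rho_1+\dots+\rho_n)$ and length $s_1+\dots+s_{r-1}$. For $d=2$ a type is determined by the $s_j$, and $\mathcal P_{r,2}(0)=\mathcal P_r$. Our main result is the following.

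\begin{Theorem}[Bijection for every difference]\label{th:main}
For all $r,d\geq2$ and every initial condition $\alpha$ with $\alpha_1\geq0$, particle motion gives an explicit bijection $\Lambda:\mathcal P_{r,d}(\alpha)\to\mathcal A_{r,d}(\alpha)$ that preserves weight and length. If $f=\Lambda(T,\rho)$, then:
\begin{enumerate}
\item the residues modulo $\ell$ of the parts of $f$ form the multiset union of $T_1,\dots,T_n$;
\item for $1\leq h\leq n$, the largest number of parts of $f$ that can be covered by $h$ intervals of $d$ consecutive integers is $\#T_1+\dots+\#T_h$;
\item $f$ satisfies a final condition $\omega$ if and only if $\rho_i\leq P_{\#T_i}(T)$ for all $i$, where the integers $P_j(T)$ are given by \eqref{eq:P} and depend only on $T$, $\alpha$ and $\omega$.
\end{enumerate}
For $d=2$ and $\alpha=0$, the map $\Lambda$ is that of Theorem~\ref{th:DJK}.
\end{Theorem}

The first consequence is a polynomial formula for all $d$, of the kind obtained in \cite{W} for $d=2$ and in \cite{FJMMT} for $d=3$. The Gaussian coefficient $\qbin{a}{b}_t$ is zero unless $0\leq b\leq a$.

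\begin{Corollary}[Bounded sum sides]\label{cor:poly}
For every initial condition $\alpha$ with $\alpha_1\geq 0$ and every final condition $\omega$,
\[
\sum_{\substack{f\in\mathcal A_{r,d}(\alpha)\\ f\text{ satisfies }\omega}}z^{\#f}q^{|f|}
=\sum_{T}z^{s_1+\dots+s_{r-1}}q^{|\mu_\alpha(T)|}\prod_{j:\ s_j>s_{j+1}}\qbin{P_j(T)+s_j-s_{j+1}}{s_j-s_{j+1}}_t .
\]
\end{Corollary}

Without a final condition, the sum over types can be evaluated. Let $s'$ be the partition conjugate to $s=(s_1,\dots,s_{r-1})$. Let $Q'_{s'}=\sum_\nu K_{\nu s'}(t)\,\mathsf s_\nu$ be the modified Hall--Littlewood function, where the $K_{\nu s'}$ are Kostka--Foulkes polynomials and the $\mathsf s_\nu$ are Schur functions \cite[Ch.~III]{Mac}. Put
\[
E_i(s):=\binom{s_1}2+\dots+\binom{s_{r-1}}2+s_{i+1}+\dots+s_{r-1}.
\]

\begin{Corollary}[Unbounded sum sides]\label{cor:HL}
For $r,d\geq2$ and $0\leq i\leq r-1$,
\[
\sum_{\substack{f\in\mathcal A_{r,d}\\ f_0+\dots+f_{d-2}\leq i}}z^{\#f}q^{|f|}
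=\sum_{s_1\geq\dots\geq s_{r-1}\geq0}\frac{t^{E_i(s)}\,Q'_{s'}(z,zq,\dots,zq^{d-2};t)}{(t;t)_{s_1-s_2}\cdots(t;t)_{s_{r-2}-s_{r-1}}(t;t)_{s_{r-1}}}.
\]
\end{Corollary}

This becomes an explicit positive multisum through the known formula \cite{Kir,BW}
\begin{equation}\label{eq:Kir}
Q'_{s'}(z_1,\dots,z_\ell;t)=\sum_{s=s^{(0)}\supseteq\dots\supseteq s^{(\ell)}=0}\ \prod_{c=1}^{\ell}\prod_{j=1}^{r-1}z_c^{s_j^{(c-1)}-s_j^{(c)}}t^{\binom{s_j^{(c-1)}-s_j^{(c)}}{2}}\qbin{s_j^{(c-1)}-s_{j+1}^{(c)}}{s_j^{(c-1)}-s_j^{(c)}}_t,
\end{equation}
in which the sum is over chains of partitions. For $d=2$ we recover Theorem~\ref{th:A}.

\medskip

The method of \cite{DJK} did not reach the partitions in Bressoud's conjecture \cite{Br80}. The extended bijection does. Fix a set $\D$ of residues modulo $\ell$, and write $u\lhd v$ if $v-u>\ell$, or if $v-u=\ell$ and the residue of $u$ is in $\D$. Let $\mathcal A^{\D}_{r,d}(\alpha)$ be the set of partitions that satisfy $\alpha$, repeat no part with residue in $\D$, and have $\lambda_{j+r-1}\lhd\lambda_j$ for all $j$. Define $\mathcal P^{\D}_{r,d}(\alpha)$ as before, with two changes. No $T_i$ may repeat a residue of $\D$, and for $i\geq2$ the inequality $\mu_{i,j}\geq\mu_{i-1,j}+d$ in Definition~\ref{def:frame} is replaced by $\mu_{i-1,j}\lhd\mu_{i,j}$.

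\begin{Theorem}[Bijection for Bressoud type conditions]\label{th:B}\leavevmode
\begin{enumerate}
\item For all $r,d\geq 2$, all $\D$ and all $\alpha$ with $\alpha_1\geq0$, there is an explicit bijection $\mathcal P^{\D}_{r,d}(\alpha)\to\mathcal A^{\D}_{r,d}(\alpha)$ that preserves weight, length and residues modulo $\ell$.
\item Suppose that $0\notin\D$ and $\#\D\leq r-1$, and that $\alpha$ consists of $i$ entries $1$ followed by $r-1-i$ entries $\ell+1$. Let $\lambda$ be the image of a pair $(T,\rho)$ whose residues lie in $\D\cup\{0\}$, and let $V(u)$ be the number of parts $\leq u$ of $\lambda$ that are not divisible by $\ell$. For $\varepsilon\in\{0,1\}$, the congruence
\begin{equation}\label{eq:parity}
\lfloor\lambda_j/\ell\rfloor+\dots+\lfloor\lambda_{j+r-2}/\ell\rfloor\equiv i+\varepsilon+V(\lambda_j)\pmod 2
\end{equation}
holds whenever $\lambda_{j+r-2}\ntriangleleft\lambda_j$ if and only if $\rho_1\equiv\dots\equiv\rho_{s_{r-1}}\equiv\varepsilon\pmod2$.
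\end{enumerate}
\end{Theorem}

Let $Q'_{s'}(Y|Z;t)$ be obtained from $Q'_{s'}$ by replacing $\mathsf s_\nu$ with the hook Schur function $\mathsf s_\nu(Y|Z)=\sum_\kappa\mathsf s_\kappa(Y)\mathsf s_{\nu'/\kappa'}(Z)$.

\begin{Corollary}[Sum sides for Bressoud's partitions]\label{cor:B}
Let $\D=\{a_1,\dots,a_m\}$ with $0<a_1<\dots<a_m<\ell$, let $0\leq i\leq r-1$, and take $\alpha$ as in Theorem~\ref{th:B}~(2). The elements of $\mathcal A^{\D}_{r,d}(\alpha)$ with all residues in $\D\cup\{0\}$ have generating function
\begin{equation}\label{eq:B}
\sum_{s_1\geq\dots\geq s_{r-1}\geq0}\frac{t^{E_i(s)}\,Q'_{s'}(t\,|\,q^{a_1},\dots,q^{a_m};t)}{(t;t)_{s_1-s_2}\cdots(t;t)_{s_{r-2}-s_{r-1}}(t;t)_{s_{r-1}}}.
\end{equation}
If $m\leq r-1$, imposing the parity condition \eqref{eq:parity} replaces $1/(t;t)_{s_{r-1}}$ by $t^{\varepsilon s_{r-1}}/(t^2;t^2)_{s_{r-1}}$.
\end{Corollary}

Bressoud's conjecture concerns the case $a_j+a_{m+1-j}=\ell$ and $m\leq i+1$, either with no parity condition or with $\varepsilon=0$ and $i<r-1$. In that case these series are infinite products, by the theorems of Kim \cite{Ki} and of He, Ji and Zhao \cite{HJZ1,HJZ2}. Corollary~\ref{cor:B} needs neither the symmetry of the $a_j$ nor the bound $m\leq i+1$. For $\ell=1$ it gives the Andrews--Gordon, Bressoud and Kur\c{s}ung\"oz sum sides treated in \cite{DJK}.

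\medskip

The closest work in another direction is that of Imamura, Mucciconi, Sasamoto and Scrimshaw \cite{IMSS}, which Ding \cite{Di} has applied to coloured partitions. They linearise a column RSK dynamics on a cylinder, and obtain Greene type formulas and a bijective proof of the Cauchy identity for the functions $Q'$. A frequency sequence can be viewed as a very special array on a cylinder. We therefore claim no priority for the mere existence of a bijection with properties (1) and (2) when $\alpha=0$, nor for the case $i=r-1$ of Corollary~\ref{cor:HL}. What we add is an elementary construction by particle motion, which handles all initial and final conditions, distinct parts and parity.

Several ingredients come from earlier work. The moves extend those of \cite{W} and of the introduction of \cite{FJMMT}. Similar moves, and the bands of Section~\ref{sec:parity}, are used in \cite{HJZ1}. The rule of Section~\ref{sec:park} is the Nakayashiki--Yamada rule for the combinatorial $R$-matrix \cite{NY}, and Lemma~\ref{lem:YB} is a Yang--Baxter relation. Proposition~\ref{prop:comm} is modelled on the commutation of time evolutions in box-ball systems \cite{FOY}. The frames encode the charge statistic of Lascoux and Sch\"utzenberger \cite{LS}.

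The proofs of Theorems~\ref{th:main} and~\ref{th:B} and of Corollary~\ref{cor:poly} are self-contained. Corollaries~\ref{cor:HL} and~\ref{cor:B} use the charge formula of \cite{LS}. We quote \eqref{eq:Kir}, and do not match types bijectively with its individual terms.

Section~\ref{sec:setup} describes how one particle passes through a configuration. Theorem~\ref{th:main} is proved in Section~\ref{sec:bij}, and the remaining statements in Section~\ref{sec:cor}.

\section{The setup: clusters and passages}\label{sec:setup}

\subsection{Configurations, moves and clusters}

A \emph{configuration} $f$ is a finite multiset of integers, possibly negative, with multiplicities $f_u$. We write $+$ for the union of multisets, $\pt u$ for a single part $u$, and $\overline f$ for the multiset of residues of $f$ modulo $\ell$. Intervals are intervals of integers. For a function $x$ on $\Z$ we put $x[a,b]=x_a+\dots+x_b$, and $f_{\leq u}$ is the number of parts of $f$ that are at most $u$. The \emph{reflection} $f^*$ is given by $f^*_u=f_{-u}$.

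A \emph{window} is an interval $[v,v+\ell]$, and we put $W_f(v)=f[v,v+\ell]$. The \emph{width} of $f$ is the maximum of $W_f$, and a position $v$ is \emph{full} if it attains this maximum. We will often use the following fact:
\begin{equation}\label{eq:W}
\text{replacing a part $u$ by $u+\ell$ adds }\mathbf 1_{(u,u+\ell]}-\mathbf 1_{[u-\ell,u)}\text{ to }W_f .
\end{equation}
If $f\neq\emptyset$ has first full position $a$ and last full position $b$, we define
\[
M^-f=f-\pt{a+\ell}+\pt a,\qquad M^+f=f-\pt b+\pt{b+\ell}.
\]
The parts removed do exist, because $W_f(a-1)<W_f(a)$ and $W_f(b+1)<W_f(b)$. By \eqref{eq:W}, both moves preserve the width. Reflection exchanges them.

A \emph{cluster} is a non-empty configuration contained in a window. A \emph{track} $S$ is a non-empty multiset of residues, and $S(u)$ denotes the multiplicity in $S$ of the residue of $u$. List each integer $u$ exactly $S(u)$ times, in increasing order. The clusters \emph{on} $S$, that is, those with $\overline C=S$, are the blocks of $\#S$ consecutive terms of this list, and $M^\pm$ shifts a block by one place. So the clusters on $S$ are totally ordered, and each is determined by its weight.

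For clusters $C=\{c_1\leq\dots\leq c_k\}$ and $C'=\{c'_1\leq\dots\leq c'_k\}$ of the same length, we write $C\prec C'$ if $c_j+d\leq c'_j$ for all $j$. This is equivalent to $M^+C\prec M^+C'$, and it implies $M^-C\prec C'$ and $C\prec M^+C'$.

\subsection{Passages}

Think of a cluster of length $k$ that comes from $-\infty$ and travels through a configuration $g$. In the next definition, $x_u$ is the number of times that a part $u$ is replaced by $u+\ell$ along the way.

\begin{Definition}
Let $k\geq1$ and let $g$ have width at most $k$. A \emph{$k$-passage} through $g$ is a function $x:\Z\to\Z_{\geq0}$ whose \emph{slack}
\begin{equation}\label{eq:slack}
\sigma_v:=k-W_g(v)-x[v-\ell,v-1]
\end{equation}
has the following properties:
\begin{enumerate}
\item[(P1)] $\sigma_v\geq0$ for all $v$;
\item[(P2)] $x_v\sigma_v=0$ for all $v$;
\item[(P3)] among any $\ell$ consecutive integers there is a zero of $\sigma$.
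\end{enumerate}
\end{Definition}

By (P2), $x$ vanishes strictly between two consecutive zeros of $\sigma$. We use this constantly.

\begin{Lemma}\label{lem:exist}
For every $k$-passage there are tracks $S,S'$ of size $k$ such that $x_u=S(u)$ for $u\ll0$ and $x_u=S'(u)$ for $u\gg0$. Given $g$, each incoming track $S$ of size $k$ arises from exactly one $k$-passage.
\end{Lemma}

\begin{proof}
Suppose that $g[u,u+2\ell]=0$, and let $v\geq u$ be the first zero of $\sigma$. Then $x[u-\ell,u-1]\geq x[v-\ell,v-1]=k$, so $\sigma_u=0$ and $x[u-\ell,u-1]=k$. Hence $x$ is $\ell$-periodic away from $g$, which gives $S$ and $S'$.

For $u\leq v\leq u+\ell$, put $\theta(u,v)=k-W_g(v)-x[v-\ell,u-1]=\sigma_v+x[u,v-1]$. A passage satisfies
\begin{equation}\label{eq:rec}
x_u=\min_{u<v\leq u+\ell}\theta(u,v),
\end{equation}
the minimum being attained at the first zero of $\sigma$ after $u$. The right-hand side only involves values of $x$ to the left of $u$. This proves uniqueness.

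Conversely, put $x_u=S(u)$ for $u\ll0$, where \eqref{eq:rec} then holds, and continue by \eqref{eq:rec}. Equation \eqref{eq:rec} at $u-1$ says that $\min_{u\leq v<u+\ell}\theta(u,v)=0$. Also $\theta(u,u+\ell)=k-W_g(u+\ell)\geq0$. So $x_u$ and $\sigma_u=\theta(u,u)$ are non-negative, and one of them is zero. Finally $\theta(u,v)=0$ forces $\sigma_v=0$, which gives (P3).
\end{proof}

The \emph{output} $g'$ of the passage is defined by
\begin{equation}\label{eq:out}
g'_u:=g_u+x_{u-\ell}-x_u .
\end{equation}
We write $(S,g)\to(g',S')$ and $g'=\Theta_Sg$. Formulas \eqref{eq:slack} and \eqref{eq:out} alone imply
\begin{equation}\label{eq:slack2}
\sigma_{u+1}-\sigma_u=g'_u-g_{u+d},\qquad \sigma_v=k-W_{g'}(v)-x[v+1,v+\ell].
\end{equation}

\begin{Lemma}\label{lem:sym}
If $(S,g)\to(g',S')$, then $g'$ is a configuration with the same length and width as $g$, and $S+\overline g=\overline{g'}+S'$. Moreover $(S'^*,g'^*)\to(g^*,S^*)$. In particular, each pair $(g',S')$ with $g'$ of width at most $\#S'$ comes from exactly one pair $(S,g)$.
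\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:exist}, $g'$ has finite support. If $x_u=0$, then $g'_u\geq0$ by \eqref{eq:out}. Otherwise $\sigma_u=0$, and $g'_u\geq0$ by \eqref{eq:slack2}. Summing \eqref{eq:out} over each residue class gives the statements on residues and length.

By \eqref{eq:slack2}, $g'$ has width at most $k$, and $v\mapsto x_{-v-\ell}$ is a $k$-passage through $g'^*$ with slack $\sigma_{-v-\ell}$ and output $g^*$. This proves the last two statements.

If $w$ is the first zero of $\sigma$ after $v+\ell$, then $x[w-\ell,w-1]\leq x[v+1,v+\ell]$, that is,
\begin{equation}\label{eq:in1}
W_{g'}(v)+\sigma_v\leq W_g(w).
\end{equation}
In the same way, if $v$ is the last zero of $\sigma$ before $w-\ell$, then
\begin{equation}\label{eq:in2}
W_g(w)+\sigma_w\leq W_{g'}(v).
\end{equation}
So $g$ and $g'$ have the same width.
\end{proof}

Passages are \emph{local} in the following sense. Suppose that $(S,g_1)\to(g'_1,S_1)$ and $(S_1,g_2)\to(g'_2,S_2)$, and that $g_2$ lies far to the right of $g_1$. Then $(S,g_1+g_2)\to(g'_1+g'_2,S_2)$. Indeed, by the first paragraph of the proof of Lemma~\ref{lem:exist}, both passages equal $S_1(u)$ on a long interval between $g_1$ and $g_2$, where they can be glued.

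The key property of passages is that they commute with the moves.

\begin{Proposition}\label{prop:comm}
If $g\neq\emptyset$ and $(S,g)\to(g',S')$, then $(S,M^\pm g)\to(M^\pm g',S')$.
\end{Proposition}

\begin{proof}
By reflection it suffices to treat $M^+$. Let $j$ be the width of $g$, let $a$ be its last full position, and let $b$ be the last zero of $\sigma$ before $a-\ell$. By \eqref{eq:in2}, $j+\sigma_a\leq W_{g'}(b)\leq j$. So $\sigma_a=0$, and $b$ is full for $g'$. It is the last full position of $g'$, by \eqref{eq:in1}: for $b<v<a-\ell$ we have $\sigma_v>0$, and for $v\geq a-\ell$ we have $w>a$.

We have $x[b+1,b+\ell]=k-j=x[a-\ell,a-1]$, and $x$ vanishes on $(b,a-\ell)$. Hence $x$ also vanishes on $(b+\ell,a)$. If $w$ is the first zero of $\sigma$ after $a$, then
\[
x[a-\ell,a]\geq x[w-\ell,w-1]=k-W_g(w)>k-j,
\]
so $x_a>0$.

Put $\tilde x=x-\pt a+\pt b$. By \eqref{eq:W}, its slack with respect to $M^+g$ is
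\[
\tilde\sigma=\sigma+\mathbf 1_{[a-\ell,a)}-\mathbf 1_{(b,b+\ell]}=\sigma+\mathbf 1_{(b+\ell,a)}-\mathbf 1_{(b,a-\ell)} .
\]
Property (P1) holds because $\sigma>0$ on $(b,a-\ell)$. Property (P2) holds because $\tilde\sigma_b=0$ and $\tilde x$ vanishes on $(b+\ell,a)$. For (P3), zeros are lost only in $(b+\ell,a)$. There is a zero of $\sigma$ in $(b,b+\ell]$, and it is at least $a-\ell$ by the choice of $b$. This zero and the zero $a$ both survive, so (P3) holds.

Thus $\tilde x$ is a passage through $M^+g$, with the same tracks. Its output is $g'-\pt b+\pt{b+\ell}=M^+g'$.
\end{proof}

\subsection{Passing through a single cluster}\label{sec:park}

Let $U=(u_1,\dots,u_j)$ be a list of integers and $S'$ a track with $\#S'\geq j$. To \emph{park} $U$ in $S'$ is to form the list $U'=(u'_1,\dots,u'_j)$, where $u'_h$ is the least integer $\geq u_h+d$ whose residue remains in $S'$ after those of $u'_1,\dots,u'_{h-1}$ have been removed. This is the rule of Definition~\ref{def:frame}.

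\begin{Lemma}\label{lem:park}
Let $(S,A')\to(A,S')$, where $A$, and therefore $A'$, is a cluster of length $j$.
\begin{enumerate}
\item If a list $U$ has the same residues and the same sum as $A$, then parking $U$ in $S'$ gives a list with the same residues and the same sum as $A'$.
\item If $j=\#S$, then $A$ is the last cluster on $S$ with $A\prec A'$, and $A'$ is the first cluster on $S'$ with $A\prec A'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:comm}, we may move $A$ and $A'$ simultaneously along their tracks. This changes neither $|A'|-|A|$ nor the truth of (2). We may also translate any entry of $U$ by a multiple of $\ell$, which translates the corresponding entry of $U'$ by the same amount.

Say that the entry $h$ \emph{skips} the integers in $[u_h+d,u'_h)$. Let $c=u'_j$. No integer congruent to $c$ is skipped, since this residue stays available until the last step. Translate the entries so that every $u_h+d$ lies in $(c-\ell,c]$. Then every $u'_h$ lies there too. After a common translation of all the data we may assume that $c=2\ell$. Thus $U\subset[0,\ell-1]$ and $U'\subset[\ell+1,2\ell]$, and we may take $A=U$. For (1), it remains to show that $A'=U'$.

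We now view $U$ and $U'$ as configurations. The number of entries that skip $v+\ell$ is $\tau_v=U_{\leq v-1}-U'_{\leq v+\ell}$. It is zero unless $1\leq v\leq\ell-1$. If it is positive, then all copies of the residue of $v$ are used, so $U'_{v+\ell}=S'(v)$. Define a non-negative function $x$ by
\[
x_u=S'(u)\quad(u>\ell),\qquad x_u=S'(u)-U'_{u+\ell}\quad(1\leq u\leq\ell),\qquad x_u=x_{u+\ell}+U_{u+\ell}\quad(u\leq0).
\]
Then $U_u=U'_u+x_{u-\ell}-x_u$ for all $u$. By \eqref{eq:slack2}, the slack of $x$ with respect to $U'$ has the same increments as $\tau$. Both vanish for large $v$, so they are equal. Hence $x$ is a passage through $U'$, with output $A$ and outgoing track $S'$. By Lemma~\ref{lem:sym}, $A'=U'$.

If $j=\#S$, then $\overline{A'}=S'$, and so $\overline A=S$. We have $A\prec A'$ by construction. On the other hand, $M^+A$ has a part $\geq\ell$ and $M^-A'$ has a part $\leq\ell$. So $M^+A\not\prec A'$ and $A\not\prec M^-A'$, which proves (2).
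\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:bij}

We first decompose an arbitrary configuration into particles (Sections~\ref{sec:ins} and~\ref{sec:ext}). We then determine which sequences of particles satisfy an initial condition (Section~\ref{sec:init}), and deduce the bijection (Section~\ref{sec:maps}). Its remaining properties are proved in Sections~\ref{sec:greene}--\ref{sec:d2}.

\subsection{Inserting a cluster}\label{sec:ins}

Let $x$ be the $k$-passage $(S,g)\to(g',S')$. List each integer $u$ exactly $x_u$ times, in increasing order. A \emph{cut} divides this list into a left part $x^-$ and a right part $x^+$. The \emph{state} of the cut is given by
\begin{equation}\label{eq:state}
f_u:=g_u+x^-_{u-\ell}-x^-_u=g'_u+x^+_u-x^+_{u-\ell}.
\end{equation}
Put $a=\max x^-$. The first expression is non-negative for $u>a$, and the second for $u\leq a$. They vanish for $u\gg0$ and $u\ll0$ respectively, so $f$ is a configuration. Summing \eqref{eq:state} over a window gives
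\begin{equation}\label{eq:Wstate}
W_f(v)=k-\sigma_v-x^+[v-\ell,v-1]-x^-[v+1,v+\ell].
\end{equation}
So $f$ has width $k$, and $a$ is full. The states of the reflected passage are the reflections of the states of $x$.

Advancing the cut by one place replaces a part $b=\min x^+$ by $b+\ell$. If the cut is far to the left, the state is $g$ plus the cluster on $S$ formed by the $k$ terms after the cut. If it is far to the right, the state is $g'$ plus a cluster on $S'$. Hence, for each cluster $C$ on $S$, exactly one state has weight $|C|+|g|$. We denote it by $C*g$. It is reached from $(M^-)^NC+g$, for any large $N$, by advancing the cut $N$ times.

\subsection{Extracting a cluster}\label{sec:ext}

\begin{Lemma}\label{lem:lead}
Let $f\neq\emptyset$ have width $k$ and first full position $a$. There are a unique cluster $C=\lead f$ of length $k$ and a unique configuration $g=\rest f$ such that $(M^-)^Nf=(M^-)^NC+g$ for all large $N$. The cluster $C$ depends only on the parts of $f$ that are at most $a+\ell$.
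\end{Lemma}

\begin{proof}
Let $a_N$ be the first full position of $(M^-)^Nf$. By \eqref{eq:W}, $a_{N+1}\leq a_N$, so the parts greater than $a+\ell$ never play a role. The weight tends to $-\infty$, and all parts are at least $\min(a_N,\min f)$. Hence $a_N\to-\infty$. Once $a_N<\min f$, the window at $a_N$ contains the $k$ smallest parts. From then on, $M^-$ acts on this cluster and fixes the other parts. Uniqueness is clear.
\end{proof}

\begin{Lemma}\label{lem:leadpass}
If $g\neq\emptyset$ and $(S,g)\to(g',S')$, then there is a track $\hat S$ such that
\[
(S,\lead g)\to(\lead g',\hat S)\qquad\text{and}\qquad(\hat S,\rest g)\to(\rest g',S').
\]
\end{Lemma}

\begin{proof}
Let $(S,\lead g)\to(C,\hat S)$ and $(\hat S,\rest g)\to(\hat g,S'')$. By Proposition~\ref{prop:comm} and locality, $(S,(M^-)^Ng)\to((M^-)^NC+\hat g,S'')$ for large $N$. By Proposition~\ref{prop:comm} again, the right-hand side equals $((M^-)^Ng',S')$.
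\end{proof}

Call a pair $(C,g)$ \emph{compatible} if $g$ has width less than $\#C$, or if $g$ has width $\#C$ and $C\prec\lead g$.

\begin{Proposition}\label{prop:dec}
The map $f\mapsto(\lead f,\rest f)$ is a bijection from non-empty configurations to compatible pairs. Its inverse is $(C,g)\mapsto C*g$.
\end{Proposition}

\begin{proof}
Fix a $k$-passage $(S,g)\to(g',S')$. Let $v_0$ be the least $v$ with $W_g(v)=k$, and put $v_0=\infty$ if there is none. Call a cut \emph{early} if $a=\max x^-<v_0$. When $v_0$ is finite, (P1) gives $x[v_0-\ell,v_0-1]=0$. So an early cut satisfies
\begin{equation}\label{eq:early}
a+\ell<v_0 .
\end{equation}

\emph{Step 1: for an early cut, $a$ is the first full position of the state.} Suppose that some $v<a$ is full. By \eqref{eq:Wstate}, $x^-[v+1,v+\ell]=0$. Let $b$ be the least term of $x^-$ greater than $v$. Then $x[b-\ell,b-1]=0$ and $\sigma_b=0$, so $W_g(b)=k$. This contradicts $b\leq a<v_0$.

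Consequently $M^-$ moves an early cut back by one place. So if $C*g$ is the state of an early cut, its lead is $C$ and its rest is $g$.

\emph{Step 2: if $f=M^-\tilde f$ is the state of an early cut, then $\tilde f$ is the state of the next cut, and this cut is early.} Let $b$ be the first full position of $\tilde f$. By \eqref{eq:W}, $b$ is full for $f$, whereas the positions in $(b,b+\ell]$ and those below $b-\ell$ are not. By Step 1, $b-\ell\leq a\leq b$. Formula \eqref{eq:Wstate} at $b$ gives $x^+[b-\ell,b-1]=0$, so $\min x^+\geq b$.

Let $w$ be the first zero of $\sigma$ after $b$. It is not full for $f$, so \eqref{eq:Wstate} gives $x^+[w-\ell,w-1]>0$. Since $x$ vanishes on $(b,w)$, we get $\min x^+=b$. Thus $\tilde f$ is the next state, and $b\leq a+\ell<v_0$ by \eqref{eq:early}.

Now let $f$ be any configuration with rest $g$ and with lead $C$ on $S$. For large $N$, $(M^-)^Nf$ is the state of an early cut. By Step 2 so is $f$, and comparing weights gives $f=C*g$.

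\emph{Step 3: the cut of $C*g$ is early if and only if $(C,g)$ is compatible.} If $g$ has width less than $k$, both conditions always hold. Otherwise let $f=C*g$ be the state of the last early cut. Then $\min x^+\geq v_0>a+\ell$, so $f$ and $g'$ agree up to $a+\ell$ by \eqref{eq:state}. Both have width $k$, so $C=\lead f=\lead g'$. By Lemmas~\ref{lem:leadpass} and~\ref{lem:park}~(2), this is the last cluster on $S$ with $C\prec\lead g$.
\end{proof}

Step 2 also describes the forward motion without reference to $x$: \emph{if $a$ is the first full position, take the last full position $b$ in $[a,a+\ell]$, and replace a part $b$ by $b+\ell$.} For a compatible pair, $C*g$ is obtained from $(M^-)^NC+g$ by $N$ such steps.

Call a sequence of clusters $(C_1,\dots,C_n)$ \emph{ordered} if $\#C_1\geq\dots\geq\#C_n$, and $C_i\prec C_{i+1}$ whenever $\#C_i=\#C_{i+1}$. Iterating Proposition~\ref{prop:dec} gives the following.

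\begin{Corollary}\label{cor:particles}
The map $(C_1,\dots,C_n)\mapsto f=C_1*(C_2*(\cdots*C_n))$ is a bijection from ordered sequences to configurations. We have $|f|=\sum|C_i|$ and $\overline f=\sum\overline{C_i}$, and $f$ has width $\#C_1$ if $n\geq1$.
\end{Corollary}

We call $C_1,\dots,C_n$ the \emph{particles} of $f$.

\subsection{Initial conditions}\label{sec:init}

In this subsection, the entries of $\alpha$ and the parts may be negative.

\begin{Lemma}\label{lem:gap}
Let $A,C$ be clusters of the same length, with $(S,A)\to(\hat A,S')$ and $(S',C)\to(\hat C,S'')$. Then $A\prec C$ if and only if $\hat A\prec\hat C$.
\end{Lemma}

\begin{proof}
If $A\prec C$, then $\Theta_S(A*C)$ has lead $\hat A$ and rest $\hat C$, by Lemma~\ref{lem:leadpass}. This pair is compatible, so $\hat A\prec\hat C$. The converse follows by reflection.
\end{proof}

\begin{Lemma}\label{lem:YB}
Let $A,C$ be clusters with $\#S\geq\#A\geq\#C$, and let $(S,A)\to(\hat A,\hat S)$. Let $R$ and $\hat R$ be the tracks of $A$ and $\hat A$. Then $\Theta_S\Theta_{R}\,C=\Theta_{\hat R}\Theta_{\hat S}\,C$.
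\end{Lemma}

\begin{proof}
Put $\hat C=\Theta_{\hat S}C$. By Proposition~\ref{prop:comm}, we may choose $A$ anywhere on $R$.

If $\#A=\#C$, take $A=\Theta_RC$, the last cluster on $R$ with $A\prec C$. By Lemma~\ref{lem:gap}, applied to $A$ and to $M^+A$, the cluster $\hat A=\Theta_SA$ is the last one on $\hat R$ with $\hat A\prec\hat C$. So it equals $\Theta_{\hat R}\hat C$.

If $\#A>\#C$, take $A$ far to the left. Then $\Theta_S(A+C)=\hat A+\hat C$ by locality. The configuration $A+C$ is a state of the passage of $R$ through $C$. Every cut of the reflected passage is early, so by Step 1 above, $M^+$ advances the cut. Hence, for large $N$, $(M^+)^N(A+C)$ is $\Theta_RC$ plus a cluster far to the right. Likewise $(M^+)^N(\hat A+\hat C)$ is $\Theta_{\hat R}\hat C$ plus a cluster far to the right. By Proposition~\ref{prop:comm}, $\Theta_S$ sends the first configuration to the second, and we conclude by locality.
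\end{proof}

\begin{Lemma}\label{lem:init}
Let $f=C*g$ be any state of a passage $(S,g)\to(g',S')$. Then $f$ satisfies $\alpha$ if and only if both $C$ and $g'$ do.
\end{Lemma}

\begin{proof}
Let $u_0$ be the least part of $C+g'$. We claim that
\begin{equation}\label{eq:max}
f_{\leq u}=\max(C_{\leq u},\,g'_{\leq u})\qquad\text{for }u<u_0+\ell .
\end{equation}
Put $y_u=S(u)$, and cut the list of $y$ just before the block $C$. Let $X(u)$ be the number of terms $\leq u$ of $x^+$ minus the number of terms $>u$ of $x^-$, and define $Y(u)$ in the same way from $y$. The increments of $X$ and $Y$ are $x$ and $y$. Both cuts are obtained from one cut far to the left by the same number of steps, so $X(u)=Y(u)$ for $u\ll0$. With $c_+=\max(c,0)$, formula \eqref{eq:state} gives
\[
f_{\leq u}=g'_{\leq u}+X(u)_+-X(u-\ell)_+,\qquad C_{\leq u}=Y(u)_+-Y(u-\ell)_+ .
\]
Summing \eqref{eq:slack2} gives $0\leq\sigma_{u_0}=g'_{\leq u_0-1}-g_{\leq u_0+\ell}$, so $g$ has no part $\leq u_0+\ell$. By \eqref{eq:out}, $x_u=y_u-g'_u$ for $u<u_0+\ell$. For such $u$ we therefore have $X(u)=Y(u)-g'_{\leq u}$ and $X(u-\ell)=Y(u-\ell)\leq0$. This proves \eqref{eq:max}.

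In particular, the least part of $f$ is $u_0$. If $u_0<\alpha_1$, both sides of the equivalence fail. Otherwise $\alpha_j-1<u_0+\ell$ for all $j$. A configuration satisfies $\alpha$ exactly when, for each $j$, it has fewer than $j$ parts $\leq\alpha_j-1$. So the lemma follows from \eqref{eq:max}.
\end{proof}

\begin{Proposition}\label{prop:init}
Let $f$ have particles $C_1,\dots,C_n$, on the tracks $T_1,\dots,T_n$. Then $f$ satisfies $\alpha$ if and only if all the clusters $D_i:=\Theta_{T_1}\cdots\Theta_{T_{i-1}}C_i$ do.
\end{Proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $g=\rest f$ and $g'=\Theta_{T_1}g$. By Lemma~\ref{lem:init}, $f$ satisfies $\alpha$ if and only if $D_1=C_1$ and $g'$ do. By Lemma~\ref{lem:leadpass}, the particles $\hat C_2,\dots,\hat C_n$ of $g'$ are given by $S_1=T_1$ and $(S_{i-1},C_i)\to(\hat C_i,S_i)$. Let $\hat T_i$ be the track of $\hat C_i$. By Lemma~\ref{lem:YB}, $\Theta_{S_{h-1}}\Theta_{T_h}=\Theta_{\hat T_h}\Theta_{S_h}$ on clusters of length at most $\#T_h$. Using this for $h=2,\dots,i-1$, we get
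\[
D_i=\Theta_{\hat T_2}\cdots\Theta_{\hat T_{i-1}}\hat C_i\qquad(2\leq i\leq n).
\]
The induction hypothesis for $g'$ now completes the proof.
\end{proof}

\subsection{The maps $\Lambda$ and $\Gamma$}\label{sec:maps}

Let $T$ be a type. For $j\leq\#T_i$, and also for $i=0$ and $j\leq r-1$, let $B_{i,j}$ be the unique cluster with the same residues and the same sum as $(\mu_{i,1},\dots,\mu_{i,j})$. Put $B_i=B_{i,\#T_i}$, which is a cluster on $T_i$. We define
\[
\Lambda(T,\rho):=C_1*(C_2*(\cdots*C_n)),\qquad\text{where }C_i=(M^+)^{\rho_i}B_i .
\]
In the other direction, if $f$ has width at most $r-1$ and particles $C_1,\dots,C_n$, we put
\[
\Gamma(f):=(T,\rho),\qquad\text{where }T_i=\overline{C_i}\text{ and }\rho_i=(|C_i|-|B_i|)/\ell\in\Z .
\]

\begin{Proposition}
The maps $\Lambda$ and $\Gamma$ are inverse bijections between $\mathcal P_{r,d}(\alpha)$ and $\mathcal A_{r,d}(\alpha)$. They preserve weight, length and residues.
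\end{Proposition}

\begin{proof}
Fix $T$, let $C_i$ be any clusters on the tracks $T_i$, and put $\rho_i=(|C_i|-|B_i|)/\ell$. By Lemmas~\ref{lem:sym} and~\ref{lem:park}~(1), for $j\leq\#T_h$ there is a track $S$ with
\begin{equation}\label{eq:BB}
(S,B_{h,j})\to(B_{h-1,j},T_h).
\end{equation}
Let $j=\#T_i$. By Lemma~\ref{lem:park}~(2), $B_i$ is the first cluster on $T_i$ with $B_{i-1,j}\prec B_i$.

If $\#T_{i-1}=j$, then $B_{i-1,j}=B_{i-1}$, so $C_{i-1}\prec C_i$ if and only if $\rho_{i-1}\leq\rho_i$. Thus the sequence $(C_i)$ is ordered exactly when $\rho$ satisfies the monotonicity condition of Definition~\ref{def:type}.

Next, $D_i$ satisfies $\alpha$ if and only if $B_{0,j}\prec D_i$. By \eqref{eq:BB} and Lemma~\ref{lem:gap}, for every cluster $C$ of length $j$ and every $h<i$,
\[
B_{h-1,j}\prec\Theta_{T_h}C\iff B_{h,j}\prec C .
\]
Hence $B_{0,j}\prec D_i$ is equivalent to $B_{i-1,j}\prec C_i$, that is, to $\rho_i\geq0$. Corollary~\ref{cor:particles} and Proposition~\ref{prop:init} now give the bijection. The statistics are preserved by Corollary~\ref{cor:particles}, since $\sum|B_i|=|\mu_\alpha(T)|$.
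\end{proof}

\begin{ex}
Take $d=3$, $r=4$, $\alpha=0$ and $f=\{0,3,4,5,8,9\}$, of weight $29$. Three applications of $M^-$ give
\[
\{0,3,3,4,8,9\},\qquad\{0,2,3,3,8,9\},\qquad\{0,1,2\}+\{3,8,9\}.
\]
So $C_1=(M^+)^3\{0,1,2\}=\{2,3,4\}$, and the rest is $\{3,8,9\}$. The part $0$ has become a $3$, and so has changed its residue. Three moves take $\{3,8,9\}$ to $\{3,5\}+\{6\}$, so $C_2=\{7,7\}$ and $C_3=\{6\}$. The type is $(\{0,0,1\},\{1,1\},\{0\})$. Its frame has rows $(0,0,1)$, $(3,3)$, $(6)$ and weight $13$. The rigging is $(4,4,0)$, and indeed $13+2\cdot8=29$.
\end{ex}

\subsection{Covering by windows}\label{sec:greene}

We prove part (2) of Theorem~\ref{th:main}. Let $G_h(f)$ be the largest number of parts of $f$ covered by $h$ windows, which may be taken disjoint. Let $f$ have width $k$ and first full position $a$, and take an optimal disjoint family for $M^-f$. It covers at least as many parts of $f$, unless it covers $a$ but not $a+\ell$. In that case, replace the window containing $a$ by $[a,a+\ell]$. The new window contains $k$ parts of $f$. It meets none of the other windows, because they contain neither $a$ nor $a+\ell$. So $G_h(f)\geq G_h(M^-f)$, and the reverse inequality is proved in the same way.

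Applying $M^-$ many times, we obtain
\[
G_h(f)=\max\bigl(k+G_{h-1}(\rest f),\,G_h(\rest f)\bigr)=k+G_{h-1}(\rest f),
\]
since $\rest f$ has width at most $k$. Part (2) follows by induction.

\subsection{Final conditions}

Let $S,R$ be tracks with $\#S\geq\#R$. Take a cluster $C$ on $R$, let $(S,C)\to(\hat C,\hat S)$, and put $\delta(S,R)=|C|-|\hat C|$ and $S\circ R=\hat S$. By the reflection of Lemma~\ref{lem:park}, these are computed as follows. Choose integers representing the elements of $R$. Replace each such integer $u$ in turn by the greatest integer $\leq u-d$ whose residue is still unused in $S$. Then $\delta(S,R)$ is the total decrease, and $S\circ R$ consists of $R$ and the unused residues of $S$.

Let $j$ satisfy $s_j>s_{j+1}$, and put $i=s_j$. Let $T_{n+1}$ be the track of the cluster $\Omega_j=\{\omega_1+d,\dots,\omega_j+d\}$. Set $S_i=T_i$, and $S_h=S_{h-1}\circ T_h$ for $i<h\leq n$. We define
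\begin{equation}\label{eq:P}
P_j(T):=\frac1\ell\Biggl(\sum_{c=1}^{j}(\omega_c+d-\mu_{i,c})-\sum_{h=i+1}^{n+1}\delta(S_{h-1},T_h)\Biggr).
\end{equation}

We now prove part (3). Let $f^{(i)}$ be the configuration with particles $C_i,\dots,C_n$, so that $f^{(i)}=C_i*f^{(i+1)}$, and let $j=\#T_i$. A configuration of width $j$ satisfies $\omega$ as soon as its $j$ largest parts do, because every other part is then at most $\omega_1-d$.

Suppose first that $i<s_j$. By \eqref{eq:state}, $f^{(i)}$ and $f^{(i+1)}$ agree beyond $a+\ell$. By \eqref{eq:early}, at least $j$ parts lie there. So $f^{(i)}$ satisfies $\omega$ if and only if $f^{(i+1)}$ does.

Suppose now that $i=s_j$. By the reflection of Lemma~\ref{lem:init}, $f^{(i)}$ satisfies $\omega$ if and only if both $f^{(i+1)}$ and $C'$ do, where $C'$ is the cluster on the outgoing track with weight $|f^{(i)}|-|\Theta_{T_i}f^{(i+1)}|$. By Lemma~\ref{lem:leadpass}, this track is $S_n$, and
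\[
|C'|=|B_i|+\ell\rho_i+\sum_{h=i+1}^n\delta(S_{h-1},T_h).
\]
The cluster $C'$ satisfies $\omega$ if and only if $C'\prec\Omega_j$. By Lemma~\ref{lem:park}~(2), this means that
\[
|C'|\leq|\Theta_{S_n}\Omega_j|=|\Omega_j|-\delta(S_n,T_{n+1}).
\]
The two sides are weights of clusters on $S_n$, so they differ by a multiple of $\ell$. Hence $P_j(T)$ is an integer, and the inequality reads $\rho_{s_j}\leq P_j(T)$. As $\rho_{s_j}$ is the largest $\rho_i$ with $\#T_i=j$, part (3) follows.

\subsection{The case $d=2$}\label{sec:d2}

Here (P3) gives $\sigma=0$, so $g'_u=g_{u+2}$ by \eqref{eq:slack2}. By \eqref{eq:state}, $\rest f$ is obtained by deleting the parts in the first full window and adding $2$ to the smaller parts. For $\alpha=0$, the cluster $B_i$ consists of $\#T_i$ parts equal to $2i-2$. Replacing $f^{(i)}$ by $B_i+f^{(i+1)}$ is therefore exactly one step of the inverse map in \cite[Section~3.3]{DJK}. In both constructions, the rigging records the weight lost at this step. So the two bijections coincide, and Theorem~\ref{th:main} is proved. \qed

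\section{Proof of Theorem~\ref{th:B} and of the corollaries}\label{sec:cor}

\subsection{Proof of Theorem~\ref{th:B}~(1)}

The idea is to give each part its own residue for a larger modulus. Fix the number $n_c$ of parts with residue $c$, for $0\leq c<\ell$, and suppose that $L=\sum n_c\geq1$. Divide the set of \emph{labels} $\{0,\dots,L-1\}$ into consecutive blocks $I_0,\dots,I_{\ell-1}$, of sizes $n_0,\dots,n_{\ell-1}$. Define a non-decreasing map $\psi:\Z\to\Z$ by
\[
\psi(L\eta+p)=\ell\eta+c\qquad(\eta\in\Z,\ p\in I_c).
\]
We use Sections~\ref{sec:setup} and~\ref{sec:bij} with $L$ in place of $\ell$.

Call a configuration \emph{standard} if it has at most one part $L\eta_p+p$ for each label $p$. Call it \emph{good} if, in addition, the labels that occur in each block $I_c$ form an interval, on which $\eta_p$ is strictly increasing if $c\in\D$ and non-increasing otherwise. Then $\psi$ is a bijection from the good configurations using all labels to the configurations with the prescribed $n_c$ that repeat no part with residue in $\D$. For two parts $u,v$ of a good configuration,
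\begin{equation}\label{eq:psi}
v-u>L\iff\psi(u)\lhd\psi(v).
\end{equation}
Indeed, let $p,p'$ be their labels. Both sides hold if $\eta_{p'}\geq\eta_p+2$, and both fail if $\eta_{p'}\leq\eta_p$. If $\eta_{p'}=\eta_p+1$, both say that $p<p'$.

So the difference condition defining $\mathcal A^{\D}_{r,d}(\alpha)$ corresponds to width at most $r-1$. The condition $\alpha$ corresponds to $\tilde\alpha_j=\min\{u:\psi(u)\geq\alpha_j\}$, which is an initial condition for the modulus $L$.

\begin{Lemma}\label{lem:asc}
Let $f$ be a standard configuration containing the labels $p$ and $p+1$. Then $M^-$ does not change whether $\eta_p<\eta_{p+1}$. This inequality holds if and only if $p$ belongs to an earlier particle of $f$ than $p+1$.
\end{Lemma}

\begin{proof}
Write $M^-f=f-\pt{a+L}+\pt a$. The position $a$ is full for both configurations. The truth of the inequality can change only if $a+L+1$ or $a-1$ is a part. In the first case $W_f(a+1)>W_f(a)$, since $a$ is not a part of $f$. In the second case $W_{M^-f}(a-1)>W_{M^-f}(a)$, since $a+L$ is not a part of $M^-f$. Both are impossible.

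We may therefore assume that $f=C+g$, with the lead $C$ far to the left. If both labels are in $C$, then $\eta_p\geq\eta_{p+1}$, because the two parts differ by at most $L$. If exactly one is in $C$, the statement is clear. If neither is, we use induction.
\end{proof}

Let $\tilde T$ be a type that uses each label once, and let $h(p)$ be the index $h$ with $p\in\tilde T_h$. Call $\tilde T$ \emph{good} if $h(p)$ is strictly increasing on $I_c$ for $c\in\D$, and non-increasing on the other blocks. By Lemma~\ref{lem:asc}, a configuration using each label once is good if and only if its type is good. Moreover $M^-$ and $\rest$ preserve good configurations.

Replacing each label in $I_c$ by $c$ is a bijection $\tilde T\mapsto T$ from good types to the types allowed in $\mathcal P^{\D}_{r,d}(\alpha)$ with the prescribed $n_c$. The equivalence \eqref{eq:psi} also holds for any integers $u$ and $v$ with labels in $\tilde T_{h-1}$ and $\tilde T_h$ respectively. Indeed, if both labels lie in $I_c$, the second is the greater one exactly when $c\in\D$. So $\psi$ sends the frame of $\tilde T$ for $\tilde\alpha$, entry by entry, to the frame of $T$ for $\alpha$.

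It follows that $(T,\rho)\mapsto\psi(\Lambda(\tilde T,\rho))$ is a bijection that preserves residues. The sum of the $\eta_p$ for $\Lambda(\tilde T,\rho)$ exceeds that for the frame by $\sum\rho_h$, so the weight is preserved too. \qed

\subsection{Proof of Theorem~\ref{th:B}~(2)}\label{sec:parity}

Put $k=r-1$. We consider good configurations of width at most $k$, and identify their parts with their images under $\psi$. A \emph{band} is a set of $k$ consecutive parts, no two of which are related by $\lhd$. By \eqref{eq:psi}, the bands are the contents of the windows (for the modulus $L$) that contain $k$ parts. The \emph{index} of a band $J$ is $\sum_{v\in J}\lceil v/\ell\rceil$, plus the number of parts before $J$ that are not divisible by $\ell$. Condition \eqref{eq:parity} says that every band has index congruent to $i+\varepsilon$ modulo $2$.

\emph{Step 1: overlapping bands have indices of the same parity.} Let the parts be $v_1\leq v_2\leq\cdots$, and let the bands $J,J'$ start at $v_p$ and $v_{p'}$, where $p<p'<p+k$. Their indices differ by
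\[
\sum_{h=p}^{p'-1}\bigl(\lceil v_{h+k}/\ell\rceil-\lfloor v_h/\ell\rfloor\bigr).
\]
Each term is at least $2$, since $v_h\lhd v_{h+k}$. Suppose that some term is at least $3$. Then there is a multiple $u$ of $\ell$ with $v_h<u$ and $u+\ell<v_{h+k}$. So at most $k-1$ parts lie in $[u,u+\ell]$. Since $v_h\in J$ and $v_{h+k}\in J'$, the non-empty set $J^0=J\cap J'$ lies in $(u,u+\ell)$, and its residues are in $\D$.

Let $J^-$ consist of the parts of $J$ below $u$, and $J^+$ of the parts of $J'$ above $u+\ell$. For $w^0\in J^0$ and $w^\pm\in J^\pm$ we have
\[
u<w^+-\ell<w^0<w^-+\ell<u+\ell .
\]
So the parts in $J^-\cup J^0\cup J^+$ have distinct residues, all in $\D$. Hence $2k=\#(J\cup J')+\#J^0\leq k-1+\#\D$, which contradicts $\#\D\leq k$. Every term is therefore equal to $2$.

\emph{Step 2: reduction to the particles.} Suppose that $f$ has a band. The move $M^-$ lowers one part of the first band by $\ell$, and produces a band whose index is smaller by $1$. The first band of $M^-f$ contains the new part, so it overlaps this band. By Step 1, each move changes the parity of the index of the first band. Therefore this index is congruent to $\sum_{v\in\lead f}\lceil v/\ell\rceil$.

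By \eqref{eq:state} and \eqref{eq:early}, $f$ and $\rest f$ agree beyond the first band of $f$, and all bands of $\rest f$ lie in that region. So the bands of $f$ that do not overlap the first one are exactly the bands of $\rest f$. Their index in $f$ exceeds their index in $\rest f$ by $e_1$, where $e_h$ denotes the number of non-zero residues in $T_h$. By induction, \eqref{eq:parity} holds for all bands if and only if
\[
\pi_h:=\sum_{v\in C_h}\lceil v/\ell\rceil+e_1+\dots+e_{h-1}\equiv i+\varepsilon\pmod 2\qquad(1\leq h\leq s_k).
\]

\emph{Step 3: we have $\pi_h\equiv i+\rho_h\pmod 2$.} It is enough to treat $\rho=0$, so that $C_h=B_h$. Since $\mu_{1,j}\in[\alpha_j,\alpha_j+\ell)$, we have $\pi_1=i+2(k-i)$. For $h<s_k$,
\[
\pi_{h+1}-\pi_h=\sum_{v\in B_{h+1}}\lceil v/\ell\rceil-\sum_{v\in B_h}\lfloor v/\ell\rfloor .
\]
Recall that $B_{h+1}$ is the first cluster on its track with $B_h\prec B_{h+1}$. Move both clusters by the same number of steps, so that $B_h$ becomes $A=\{w_1\leq\dots\leq w_k\}\subset[0,\ell)$. This does not change the displayed difference. Let $A'=\{w'_1\leq\dots\leq w'_k\}$ be the cluster on the track of $B_{h+1}$ that lies in $(\ell,2\ell]$.

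If $w_j\ntriangleleft w'_j$ for some $j$, then $0<w'_j-\ell<w_j<\ell$. Then $w'_1,\dots,w'_j,w_j,\dots,w_k$ have $k+1$ distinct residues in $\D$, which is impossible. So $A\prec A'$. On the other hand $A\not\prec M^-A'$, because $M^-A'$ has a part $\leq\ell$ and $0\notin\D$. Thus $B_{h+1}$ has become $A'$, and $\pi_{h+1}-\pi_h=2k$. This completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:poly}}

By Theorem~\ref{th:main}~(3), for a fixed type the riggings $\rho_i$ with $\#T_i=j$ form an arbitrary partition into $s_j-s_{j+1}$ parts between $0$ and $P_j(T)$. Its generating function in $t$ is the stated Gaussian coefficient. \qed

\subsection{Proof of Corollaries~\ref{cor:HL} and~\ref{cor:B}}

Give a part $\ell\eta+c$, with $0\leq c<\ell$, the weight $z_ct^\eta$. Let $Y=(z_c)_{c\notin\D}$ and $Z=(z_c)_{c\in\D}$. We claim that, for $\alpha=0$, the frames in $\mathcal P^{\D}_{r,d}(\alpha)$ of the types with given $s$ have total weight
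\begin{equation}\label{eq:frames}
t^{\binom{s_1}2+\dots+\binom{s_{r-1}}2}\,Q'_{s'}(Y|Z;t).
\end{equation}

We recall the charge of a word $w$ of content $s'$, in the convention of \cite[III.6]{Mac}. Reading from the left, select the first $1$, then the first $2$ after it, and so on, returning to the start of the word when necessary. The index of a selected letter is the number of returns made so far. Delete the selected letters and start afresh. The charge is the sum of all the indices. By \cite{LS} (see also \cite{Bu}), the charge depends only on the tableau obtained by row inserting the reversed word. Moreover, $K_{\nu s'}(t)$ is the generating function by charge of the semistandard tableaux of shape $\nu$ and content $s'$.

Encode a type by the word $w=w_0w_1\cdots w_{\ell-1}$, where $w_c$ lists the indices $h$ with $c\in T_h$, with multiplicity. We take $w_c$ increasing if $c\in\D$, and non-increasing otherwise. A letter $h$ in $w_{c'}$ lies to the right of a letter $h-1$ in $w_c$ exactly when $c\lhd c'+\ell$. So the $j$th round of the selection picks the residues of $\mu_{1,j},\mu_{2,j},\dots$, and $\lfloor\mu_{h,j}/\ell\rfloor$ is $h-1$ plus the index of the corresponding letter. The exponent of $t$ in the weight of the frame is thus $\sum_j\binom{s_j}2$ plus the charge of $w$.

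When the reversed word is inserted, the factor $w_c$ adds a vertical strip if $c\in\D$, and a horizontal strip otherwise. By the Robinson--Schensted correspondence, the words with a given insertion tableau of shape $\nu$ are in bijection with such chains of strips. These chains have generating function $\mathsf s_\nu(Y|Z)$. This proves \eqref{eq:frames}.

Increasing $\alpha_j$ by $\ell$ for every $j>i$ increases each $\mu_{h,j}$ with $j>i$ by $\ell$. It therefore multiplies \eqref{eq:frames} by $t^{s_{i+1}+\dots+s_{r-1}}$. The riggings contribute $\prod_j1/(t;t)_{s_j-s_{j+1}}$. Taking $\D=\emptyset$ and $z_c=zq^c$, we obtain Corollary~\ref{cor:HL} from Theorem~\ref{th:main}.

For Corollary~\ref{cor:B}, subtract $1$ from all parts and residues, so that the computation above applies. Take $z_{\ell-1}=t$ and $z_{a_j-1}=q^{a_j}$, and set the other variables to zero. Theorem~\ref{th:B}~(1) then gives \eqref{eq:B}. By Theorem~\ref{th:B}~(2), the parity condition restricts $\rho_1\leq\dots\leq\rho_{s_{r-1}}$ to integers congruent to $\varepsilon$ modulo $2$. Such sequences have generating function $t^{\varepsilon s_{r-1}}/(t^2;t^2)_{s_{r-1}}$. \qed

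\begin{thebibliography}{99}

\bibitem{A74} G. E. Andrews, \emph{An analytic generalization of the Rogers--Ramanujan identities for odd moduli}, Proc. Nat. Acad. Sci. USA \textbf{71} (1974), 4082--4085.

\bibitem{BW} N. Bartlett and S. O. Warnaar, \emph{Hall--Littlewood polynomials and characters of affine Lie algebras}, Adv. Math. \textbf{285} (2015), 1066--1105.

\bibitem{Br80} D. M. Bressoud, \emph{Analytic and combinatorial generalizations of the Rogers--Ramanujan identities}, Mem. Amer. Math. Soc. \textbf{24} (1980), no. 227.

\bibitem{Bu} L. M. Butler, \emph{Subgroup lattices and symmetric functions}, Mem. Amer. Math. Soc. \textbf{112} (1994), no. 539.

\bibitem{Di} X. Ding, \emph{Hall--Littlewood functions for CMPP partitions}, arXiv:2612.04804.

\bibitem{DJ} J. Dousse and J. Jang, \emph{Andrews--Gordon type identities with parity restrictions through particle motion}, arXiv:2603.05300.

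\bibitem{DJJ} J. Dousse, J. Jang, and F. Jouhet, \emph{Andrews--Gordon and Stanton type identities: bijective and Bailey lemma approaches}, arXiv:2507.13239.

\bibitem{DJK} J. Dousse, F. Jouhet, and I. Konan, \emph{Combinatorial approach to Andrews--Gordon and Bressoud type identities}, arXiv:2403.05414.

\bibitem{FJLMM} B. Feigin, M. Jimbo, S. Loktev, T. Miwa, and E. Mukhin, \emph{Bosonic formulas for $(k,l)$-admissible partitions}, Ramanujan J. \textbf{7} (2003), 485--517.

\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa, and E. Mukhin, \emph{A differential ideal of symmetric polynomials generated by Jack polynomials at $\beta=-(r-1)/(k+1)$}, Int. Math. Res. Not. (2002), no. 23, 1223--1237.

\bibitem{FJMMT} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, and Y. Takeyama, \emph{Particle content of the $(k,3)$-configurations}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 163--220.

\bibitem{FOY} K. Fukuda, M. Okado, and Y. Yamada, \emph{Energy functions in box ball systems}, Internat. J. Modern Phys. A \textbf{15} (2000), 1379--1392.

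\bibitem{Go} B. Gordon, \emph{A combinatorial generalization of the Rogers--Ramanujan identities}, Amer. J. Math. \textbf{83} (1961), 393--399.

\bibitem{HJZ1} T. Y. He, K. Q. Ji, and A. X. H. Zhao, \emph{Overpartitions and Bressoud's conjecture, I}, Adv. Math. \textbf{404} (2022), Paper No. 108449.

\bibitem{HJZ2} T. Y. He, K. Q. Ji, and A. X. H. Zhao, \emph{Overpartitions and Bressoud's conjecture, II}, arXiv:2001.00162.

\bibitem{IMSS} T. Imamura, M. Mucciconi, T. Sasamoto, and T. Scrimshaw, \emph{Skew column RSK dynamics and the box-ball system}, arXiv:2606.17525.

\bibitem{Ki} S. Kim, \emph{Bressoud's conjecture}, Adv. Math. \textbf{325} (2018), 770--813.

\bibitem{Kir} A. N. Kirillov, \emph{New combinatorial formula for modified Hall--Littlewood polynomials}, Contemp. Math. \textbf{254} (2000), 283--333.

\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, \emph{Sur une conjecture de H. O. Foulkes}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 323--324.

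\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem{NY} A. Nakayashiki and Y. Yamada, \emph{Kostka polynomials and energy functions in solvable lattice models}, Selecta Math. (N.S.) \textbf{3} (1997), 547--599.

\bibitem{Pr} M. Primc, \emph{Vertex operator construction of standard modules for $A_n^{(1)}$}, Pacific J. Math. \textbf{162} (1994), 143--187.

\bibitem{W} S. O. Warnaar, \emph{The Andrews--Gordon identities and $q$-multinomial coefficients}, Comm. Math. Phys. \textbf{184} (1997), 203--232.

\end{thebibliography}
\end{document}
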